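# Categoricity of Locally Presentable Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Locally presentable categories describe algebra with infinitary operations, and their objects have an intrinsic size.

We prove Morley's theorem for these categories in ZFC. If such a category has exactly one object of some size above its Löwenheim–Skolem bound, then it has exactly one object of every size above that bound. This settles the eventual categoricity problem for locally presentable categories, posed by Vasey.

The proof also determines the objects. Categoricity forces a finite character property, although the operations may be infinitary. It follows that every nontrivial object is a sum of small layers over a small base, and that all large objects are copowers of a single small one.

## I. Introduction

A class of structures is *categorical* in a cardinal if it has exactly one member of that size, up to isomorphism. Two measures of size are in use.

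1. The classical one is *cardinality*. Morley [12] proved that a countable first-order theory categorical in one uncountable cardinal is categorical in all of them. Shelah [16] extended this to arbitrary languages, and conjectured an eventual version for abstract elementary classes.
2. For infinitary operations the appropriate measure is *internal size*, defined through presentability [4], [11]. It gives the density character of a complete metric space and the number of generators of a large free algebra.

Beke and Rosický [4] formulated Shelah's conjecture in terms of internal size. Vasey's list of open problems [19] includes the following two questions.

1. Does eventual categoricity hold for locally presentable categories? We show that it does, with a low threshold. Let the category be locally $\mu$-presentable, with $\mu$ uncountable, and let $\chi=\chi^{<\mu}$ bound the number of morphisms in a skeleton of its $\mu$-presentable objects. Then categoricity in one size above $\chi$ implies categoricity in all sizes above $\chi$.
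2. Can a categoricity transfer be proved by purely categorical means, even for locally finitely presentable categories? This question is attributed to Di Liberti. Our proof uses only colimits, presentability and elementary infinite combinatorics.

Earlier transfer theorems fall into three groups.

(1) Locally *finitely* presentable categories are first-order axiomatizable, so the theorems of Morley and Shelah apply. Givant [8] and Palyutin [15] gave a structure theory for categorical quasivarieties and Horn classes. There are also metric versions of Morley's theorem [5], [17]. All these settings have a compactness theorem, which infinitary algebra lacks.

(2) For abstract elementary classes, Shelah and Vasey [18] proved the conjecture from large cardinals. A recent preprint [13] gives a proof in ZFC. Its companion [14] shows that, under the continuum hypothesis, the threshold for Löwenheim–Skolem number $\aleph_0$ exceeds $\beth_{\omega_2}$. In these classes directed colimits are unions and size is cardinality. Both properties can fail for us (Example II.6).

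(3) A preprint of Espíndola [7] announces an eventual transfer for accessible categories with directed colimits, assuming the singular cardinal hypothesis. We use neither that work nor any hypothesis beyond ZFC.

The first contribution of this paper is that categoricity implies *finite character* (Section IV). There is a parallel in the study of coproducts of monads by Adámek, Bowler, Levy and Milius [1], where behaviour at large cardinals forces finitarity. Building on Koubek's work, they copy an infinitary element of a set functor along an almost disjoint family, and conclude that arbitrarily large cardinals fail to be fixpoints. We copy an infinitary obstruction along the branches of a tree, and conclude that categoricity fails. Trees and stationary sets are used similarly by Shelah [16] and by Eklof and Mekler [6].

The second contribution is a decomposition of every nontrivial object into small *layers* (Sections V and VI). As in [1], the layers form a chain of monomorphisms that converges because it lies inside a given object. We also show that each layer can be detached from its predecessors and attached to a fixed base. The result is a non-additive analogue of Kaplansky's theorem on projective modules [9].

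The third contribution is the transfer theorem (Section VII). It follows from the decomposition by an Eilenberg swindle, as in Bass [3].

## II. Sizes and Layers

**Notation II.1.** Throughout, $\mu$ is an uncountable regular cardinal and $\mathcal K$ is a locally $\mu$-presentable category. Every locally presentable category has this form for some $\mu$.

An object is *small* if it is $\mu$-presentable, and an index set is *small* if it has fewer than $\mu$ elements. We fix an infinite cardinal $\chi=\chi^{<\mu}$ that is at least the number of morphisms in a skeleton of the full subcategory of small objects. Thus $\chi\ge\mu$. We put $\theta=\chi^+$.

The coproduct of $J$ copies of $G$ is written $J\cdot G$. A chain is *smooth* if it is given by colimits at limit ordinals.

We use the following facts from [2, Chapter 1].

- $\mathcal K$ is cocomplete and well-powered.
- Every object is the colimit of its canonical diagram of small objects. A morphism $f$ is monic, or invertible, iff $\mathcal K(B,f)$ is injective, or bijective, for all small $B$.
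- For regular $\kappa$, the $\kappa$-presentable objects are closed under retracts and under colimits of diagrams with fewer than $\kappa$ morphisms.

**Definition II.2** (Beke and Rosický [4]). An object has *size* $\kappa$ if $\kappa^+$ is the least regular cardinal $\nu$ for which it is $\nu$-presentable. The category is *categorical in* $\kappa$ if it has exactly one object of size $\kappa$, up to isomorphism.

Every object that is not small has a size [4, Lemma 4.2].

**Definition II.3.** An object $M$ is *nontrivial* if there are two distinct morphisms $B\to M$ for some $B$, which we may take to be small. A morphism $x$ is *separating* if $xb\ne xb'$ for some parallel pair $b,b'$.

Any object through which a separating morphism factors is nontrivial. The canonical diagram of a trivial object has at most $\chi$ morphisms, so every object of size greater than $\chi$ is nontrivial.

**Definition II.4.** A *layer* over $P$ is a split monomorphism $P\to Q$ that is not invertible. It is *small* if $P$ and $Q$ are small. The *sum* $\bigoplus_{i\in I}Q_i$ of layers over $P$ is their coproduct in $P/\mathcal K$, that is, their wide pushout. The empty sum is $P$. We write $Q^{(I)}$ for the sum of $I$ copies of $Q$.

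**Lemma II.5.** *Let $(Q_i)_{i\in I}$ be layers over $P$, and put $N_J=\bigoplus_{i\in J}Q_i$ for $J\subseteq I$.*

1. *The morphism $N_J\to N_I$ is a split monomorphism. It is invertible only if $J=I$.*
2. *If $|I|=\kappa\ge\mu$, and $P$ and all $Q_i$ are $\kappa^+$-presentable, then $N_I$ has size $\kappa$.*

This lemma and Proposition III.2 are proved in the appendix.

**Example II.6.** The abelian groups that have no $p$-torsion and are $p$-adically complete and separated form a locally $\aleph_1$-presentable category. Each is the completion of a free $\mathbb Z_p$-module, that is, a copower $\kappa\cdot\mathbb Z_p$. The category is therefore categorical in every uncountable size. The object of size $\kappa$ has $\kappa^{\aleph_0}$ elements, and the colimit of $\mathbb Z_p\to\mathbb Z_p^2\to\cdots$ is larger than the union.

## III. Copowers of a Small Object

**In Sections III–VI we assume that $\mathcal K$ is categorical in a cardinal $\lambda>\chi$.** In particular $\mu<\theta\le\lambda$.

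**Proposition III.1.** *There is a small object $G$ such that*

1. *$\kappa\cdot G$ has size $\kappa$ for all $\kappa\ge\mu$, and*
2. *every nontrivial $\lambda^+$-presentable object is a retract of $\lambda\cdot G$.*

*Proof.* The object of size $\lambda$ is nontrivial, so it receives two distinct morphisms from some small $G$. Hence $\mathsf{inl}\colon G\to G+G$ is a layer. The sum of $\kappa$ copies of this layer is $\kappa\cdot G$, and Lemma II.5 gives (1).

Let $N$ be $\lambda^+$-presentable, and let $b\neq b'\colon B\to N$ with $B$ small. Then $N\to N+B$ has two distinct retractions, so it is a layer. The sum of $\lambda$ copies of it has size $\lambda$ and has $N$ as a retract. By categoricity this sum is isomorphic to $\lambda\cdot G$. ∎

We fix such a $G$. A copower of $G$ is exhausted by split subobjects, and its retracts inherit this property in the following form.

**Proposition III.2.** *Let $\kappa$ be regular, with $\mu\le\kappa\le\lambda$. Let $(N_\alpha)_{\alpha<\kappa}$ be a smooth chain of $\kappa$-presentable objects with a nontrivial colimit $N$. Then $N_\alpha\to N$ is a split monomorphism for all $\alpha$ in a closed unbounded subset of $\kappa$.*

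Next we show that any small layer becomes free when it is repeated often enough.

**Proposition III.3.** *Let $P\to Q$ be a small layer and let $\kappa\ge\mu$. Then*
$$Q^{(\kappa)}\cong P+\kappa\cdot G\quad\text{in }P/\mathcal K .$$
*Moreover, $Q^{(\mu)}\cong\mu\cdot G$ in $\mathcal K$.*

*Proof.* By Lemma II.5 and categoricity there is an isomorphism $\varphi\colon Q^{(\lambda)}\to\lambda\cdot G$. For nonempty $J\subseteq\lambda$, the objects $Q^{(J)}$ and $J\cdot G$ are split subobjects of the two sides. Call $J$ *closed* if $\varphi$ restricts to an isomorphism between them.

On each copy of $Q$, the morphism $\varphi$ factors through $J\cdot G$ for some small $J$. On each copy of $G$, its inverse factors through $Q^{(J)}$ for some small $J$. Closing off in $\omega$ steps, we see that every subset of $\lambda$ of cardinality $\mu$ lies in a closed set of cardinality $\mu$. This proves the last assertion.

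Since $\lambda>\mu$, there are closed sets $J\subseteq J'$ with $|J'\setminus J|=\mu$. We have $J'\cdot G=J\cdot G+\mu\cdot G$, and therefore
$$Q^{(J)}+_P Q^{(\mu)}\;\cong\; Q^{(J')}\;\cong\; Q^{(J)}+\mu\cdot G\qquad\text{under }Q^{(J)} .$$
Push out along a retraction of $P\to Q^{(J)}$. This gives $Q^{(\mu)}\cong P+\mu\cdot G$ under $P$. The sum of $\kappa$ copies of this isomorphism is the one required. ∎

## IV. Finite Character

For a small object $B$ that is the colimit of a short chain, a morphism out of $B$ might satisfy a condition at every stage and still fail it in the limit. We now show that categoricity excludes this.

**Theorem IV.1.** *Let $\delta<\mu$ be a limit ordinal, and let $(b_i\colon B_i\to B)_{i<\delta}$ be a colimit of a chain of small objects. Let $f\colon B\to Q$ and $h\colon B\to R$, where $Q$ is small and nontrivial. Suppose that for each $i<\delta$ there is $g_i\colon Q\to R$ with*
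$$g_i f b_i=h b_i .$$
*Then there is $g\colon Q\to R$ with $gf=h$.*

*Proof.* Passing to a cofinal subchain, we may assume that $\delta$ is a regular cardinal.

(a) *Copying $Q$ along a tree.* Let $T$ be the set of functions $t\colon i\to\theta$ with $i\le\delta$, ordered by extension. Define a diagram $D$ on $T$ by $Dt=B_i$ if $t$ has length $i<\delta$, and $Dt=Q$ if $t$ has length $\delta$. Its morphisms are those of the given chain and the $fb_i$. Let $(d_t\colon Dt\to N)$ be its colimit.

There is a cocone $(f_t\colon Dt\to Q)$, given by $fb_i$ at length $i<\delta$ and by the identity at length $\delta$. It makes $Q$ a retract of $N$. Hence $N$ is nontrivial.

(b) *Choosing a branch.* For $\alpha<\theta$, let $T_\alpha$ consist of those $t$ whose range is contained in some ordinal $\beta<\alpha$. These sets form a continuous increasing chain with union $T$. Each has at most $\chi^{<\mu}=\chi$ elements. So the objects $N_\alpha=\operatorname{colim}D|_{T_\alpha}$ form a smooth chain of $\theta$-presentable objects with colimit $N$.

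Every closed unbounded subset of $\theta$ contains an ordinal of cofinality $\delta$. By Proposition III.2 there is such an ordinal $\alpha$ for which $N_\alpha\to N$ has a retraction $\rho$. Choose a strictly increasing cofinal function $\eta\colon\delta\to\alpha$. All proper initial segments of $\eta$ lie in $T_\alpha$, but $\eta$ does not.

(c) *Mapping the other branches.* For $t\in T_\alpha$, let $i(t)$ be the length of the longest common initial segment of $t$ and $\eta$. Since $t\ne\eta$, we have $i(t)<\delta$. Put
$$k_t=g_{i(t)}f_t\colon Dt\to R .$$
To see that this is a cocone, let $t\subseteq t'$. If $t$ is not an initial segment of $\eta$, then $i(t)=i(t')$. If $t=\eta|j$, then $i(t')\ge j$, and so $g_{i(t')}fb_j=hb_j=k_t$.

Let $k\colon N_\alpha\to R$ be the induced morphism, and put $g=k\rho d_\eta$. For every $j<\delta$,
$$g f b_j=k\rho\, d_{\eta|j}=k_{\eta|j}=hb_j .$$
Hence $gf=h$. ∎

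We apply this to pure morphisms. The following is the usual notion of $\mu$-purity [2], restricted to small domains.

**Definition IV.2.** A morphism $p\colon P\to M$ is *pure* if $P$ is small and, in every factorization $P\xrightarrow{f}Q\to M$ of $p$ with $Q$ small, $f$ is a split monomorphism.

**Lemma IV.3.** *Let $p\colon P\to M$ be pure.*

1. *$p$ is monic.*
2. *Let $a\colon B\to P$, $f\colon B\to Q$ and $q\colon Q\to M$ satisfy $qf=pa$, with $B$ and $Q$ small. Then $a=gf$ for some $g\colon Q\to P$.*
3. *If $m\colon P'\to P$ is a split monomorphism, then $pm$ is pure.*

*Proof.* (1) Suppose $pa=pb$, where $a$ and $b$ have a small domain. Then $p$ factors through their coequalizer, which is therefore monic. So $a=b$.

(2) The morphism $p$ factors through the small pushout $P+_BQ$, so $P\to P+_BQ$ has a retraction. Its restriction to $Q$ is $g$.

(3) Apply (2) with $a=m$. ∎

**Corollary IV.4.** *Let $(b_i\colon B_i\to B)_{i<\delta}$ be as in Theorem IV.1. If $p\colon B\to M$ is separating and every $pb_i$ is pure, then $p$ is pure.*

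*Proof.* Let $p$ factor through $f\colon B\to Q$ with $Q$ small. Then $Q$ is nontrivial, and each $fb_i$ has a retraction $r_i$. Apply the theorem with $h=\mathrm{id}_B$ and $g_i=b_ir_i$. ∎

**Proposition IV.5.** *Every morphism $x\colon X\to M$, with $X$ small and $M$ nontrivial, factors through a pure separating morphism.*

*Proof.* Replacing $X$ by a suitable $X+B+B$, we may assume that $x$ is separating. Suppose that $x$ factors through no pure morphism. Then we can build a smooth chain $(N_\alpha)_{\alpha<\mu}$ of small objects over $M$, starting with $x$, in which no $N_\alpha\to N_{\alpha+1}$ is a split monomorphism.

Its colimit $N$ is nontrivial, because $x$ factors through it. By Proposition III.2 some $N_\alpha\to N$ is a split monomorphism. Then so is $N_\alpha\to N_{\alpha+1}$, a contradiction. ∎

**Corollary IV.6.** *Let $(v_j\colon B\to V_j)_{j\in\Lambda}$ be a set of morphisms between small objects. Suppose that some separating morphism with domain $B$ extends along every $v_j$. Then there is a small set $S\subseteq\Lambda$ such that any $B\to R$ extending along $v_j$ for all $j\in S$ does so for all $j\in\Lambda$.*

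*Proof.* For $S\subseteq\Lambda$, let $u_S\colon B\to U_S$ be the wide pushout of the $v_j$ with $j\in S$. The separating morphism factors through $U_\Lambda$, so this object is nontrivial. By Proposition IV.5 we can write $u_\Lambda=pa$ with $p\colon P\to U_\Lambda$ pure.

Now $U_\Lambda$ is the $\mu$-directed colimit of the $U_S$ with $S$ small. Hence $p$ lifts to some $p'\colon P\to U_S$. After enlarging $S$, we have $p'a=u_S$. By Lemma IV.3(2), the morphism $a$ extends along every $v_j$. So does $u_S$, and therefore so does every morphism that factors through $u_S$. ∎

## V. Moving a Layer

In this section we show that the result of attaching a layer does not depend on the attaching morphism.

**Definition V.1.** A cospan $A\xrightarrow{u}C\xleftarrow{v}B$ of small objects *defines*, in every object $R$, a relation between morphisms $a\colon A\to R$ and $b\colon B\to R$:
$$a\sim b\iff a=cu\text{ and }b=cv\text{ for some }c\colon C\to R .$$

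Every morphism $R\to R'$ preserves this relation. The next statement is the infinitary counterpart of Palyutin's normality property [15]. Its proof is the standard order property argument.

**Proposition V.2.** *For every relation defined by such a cospan,*
$$a\sim b,\quad a\sim b',\quad a'\sim b'\qquad\text{imply}\qquad a'\sim b .$$

*Proof.* Suppose this fails in $R$. Take $\theta$ copies of $A$ and $\theta$ copies of $B$. Whenever $i\le j<\theta$, join the $i$-th copy of $A$ to the $j$-th copy of $B$ by a copy of the cospan. Let $N$ be the colimit, with canonical morphisms $a_i\colon A\to N$ and $b_j\colon B\to N$.

For each $\gamma<\theta$, the three assumed instances give a morphism $N\to R$ that sends $(a_i,b_i)$ to $(a,b)$ for $i<\gamma$, and to $(a',b')$ for $i\ge\gamma$. If $j<i=\gamma$, it sends $(a_i,b_j)$ to $(a',b)$. Consequently
$$a_i\sim b_j\iff i\le j. \tag{1}$$
The object $N$ is nontrivial and $\lambda^+$-presentable, so it is a retract of $\lambda\cdot G$. The section and the retraction both preserve $\sim$. We may therefore assume that (1) holds in $\lambda\cdot G$.

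Each $[a_i,b_i]$ factors through $J_i\cdot G$ for a small $J_i\subseteq\lambda$. Since $\theta=\chi^+$ and $\chi^{<\mu}=\chi$, the $\Delta$-system lemma [10, II.1.6] gives $\theta$ indices whose sets $J_i$ pairwise intersect in one set $J$. We may assume that all the $J_i\setminus J$ have the same cardinality $\nu$, and we identify each of them with $\nu$.

There are at most $\chi$ morphisms $A+B\to(J+\nu)\cdot G$, so two indices $i<j$ give the same one. The permutation of $\lambda$ that exchanges $J_i\setminus J$ with $J_j\setminus J$ along these identifications induces an automorphism of $\lambda\cdot G$. This automorphism exchanges $(a_i,b_i)$ with $(a_j,b_j)$. From $a_i\sim b_j$ we obtain $a_j\sim b_i$, contrary to (1). ∎

**Theorem V.3.** *Let $e\colon P\to Q$ be a small layer, and let $p,p'\colon P\to N$ be any morphisms. The pushouts of $e$ along $p$ and along $p'$ are isomorphic in $N/\mathcal K$.*

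*Proof.* By Proposition III.3, $Q$ is a retract of $P+\mu\cdot G$ under $P$. Since $Q$ is small, the section factors through a split subobject $P+Y$, where $Y=J\cdot G$ for a small nonempty $J$. We thus have morphisms under $P$
$$Q\xrightarrow{s}P+Y\xrightarrow{t}Q\qquad\text{with }ts=\mathrm{id}.$$
For $u\colon P\to R$, let $E(u)$ be the set of all $q\colon Q\to R$ with $qe=u$. Consider the function
$$\pi_u\colon\mathcal K(Y,R)\to E(u),\qquad y\mapsto[u,y]\,s .$$
It is surjective, since $q=\pi_u(q\,t\,\mathsf{inr})$ for $q\in E(u)$.

Write $u\sim[y,y']$ when $\pi_u(y)=\pi_u(y')$. This relation is defined by the cospan $P\to C\leftarrow Y+Y$, where $C$ is the coequalizer of the two morphisms $Q\to P+Y+Y$ obtained from $s$. Every $u$ is related to every $[y,y]$. By Proposition V.2, $u\sim[y,y']$ therefore implies $u'\sim[y,y']$ for all $u'\colon P\to R$. In other words, the kernel of $\pi_u$ does not depend on $u$.

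For each $g\colon N\to R$ we obtain a bijection
$$E(gp)\to E(gp'),\qquad \pi_{gp}(y)\mapsto\pi_{gp'}(y).$$
It is natural in $g\in N/\mathcal K$, because $k\,\pi_u(y)=\pi_{ku}(ky)$. The two functors of $g$ are represented by the two pushouts, and the Yoneda lemma completes the proof. ∎

## VI. The Layer Decomposition

Fix a nontrivial object $M$ and, by Proposition IV.5, a pure separating morphism $o\colon O\to M$. We regard pure morphisms as subobjects of $M$, so all diagrams of inclusions between them commute.

**Definition VI.1.** Let $(Q_i)_{i\in I}$ be small layers over $O$, each equipped with a morphism to $M$ that extends $o$. Put $N_J=\bigoplus_{i\in J}Q_i$. The family is *independent* if the induced morphism $N_J\to M$ is pure for every small $J\subseteq I$.

Consider an independent family and a pure subobject $X$ containing $O$. For small $J\subseteq I$, Proposition IV.5 gives a pure subobject $W_J$ containing $X$ and $N_J$. Let $\sim^X_J$ be the relation defined by the cospan $X\to W_J\leftarrow N_J$. Lemma IV.3(2), with $B=X+N_J$, yields the following.

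> $(\ast)$ Let $X\to S\leftarrow N_J$ be a cospan over $M$ with $S$ small. If $a\sim^X_Jc$, then $a$ and $c$ have a common extension to $S$.

In particular, $\sim^X_J$ does not depend on the choice of $W_J$. It follows that $a\sim^X_{J'}c$ implies $a\sim^X_J c|_{N_J}$ whenever $J\subseteq J'$. For large enough $J$ the converse holds too.

**Lemma VI.2.** *Every small subset of $I$ lies in a small set $J$ with the following property. For all small $J'\supseteq J$, and all $a\colon X\to R$ and $c\colon N_{J'}\to R$,*
$$a\sim^X_J c|_{N_J}\quad\text{implies}\quad a\sim^X_{J'}c .$$

*Proof.* Write $a\equiv_Ja'$ if some $c$ satisfies both $a\sim^X_Jc$ and $a'\sim^X_Jc$. This says that $[a,a']$ extends along
$$v_J\colon X+X\to W_J+_{N_J}W_J .$$
The relations $\equiv_J$ decrease as $J$ grows. The morphism $X+X\to M$ given by the inclusion on both summands is separating, and it extends along every $v_J$.

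Corollary IV.6 now provides fewer than $\mu$ small subsets of $I$. Let $J$ be a small set containing all of them and the given subset. Then $\equiv_J$ implies $\equiv_{J'}$ for every small $J'$.

Suppose that $a\sim^X_Jc|_{N_J}$. Since $N_{J'}$ is pure, its inclusion in $W_{J'}$ splits. Hence $a'\sim^X_{J'}c$ for some $a'$. Restricting $c$ gives $a\equiv_Ja'$, and so $a\equiv_{J'}a'$. Thus, for some $c'$,
$$a'\sim^X_{J'}c,\qquad a'\sim^X_{J'}c',\qquad a\sim^X_{J'}c' .$$
Proposition V.2 gives $a\sim^X_{J'}c$. ∎

**Lemma VI.3.** *For an independent family, $N_I\to M$ is monic. If it is not invertible, the family can be extended to an independent family with one more layer.*

*Proof.* The morphism $N_I\to M$ is the $\mu$-directed colimit of the monomorphisms $N_J\to M$ with $J$ small, so it is monic. If it is not invertible, some morphism $x$ from a small object to $M$ does not factor through it.

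(a) *A layer containing $x$.* We define increasing sequences of small sets $J_k\subseteq I$ and pure subobjects $X_k\supseteq N_{J_k}$, for $k<\omega$. Let $J_0=\emptyset$, and let $X_0$ contain $O$ and $x$. Choose $J_{k+1}\supseteq J_k$ by applying Lemma VI.2 to $X_k$. Then let $X_{k+1}$ contain $X_k$ and $N_{J_{k+1}}$. Put
$$J=\bigcup_kJ_k,\qquad P=N_J=\operatorname{colim}_kN_{J_k},\qquad Q=\operatorname{colim}_kX_k .$$
These are small because $\mu$ is uncountable and regular. The inclusions induce a morphism $e\colon P\to Q$ over $M$. It splits because $P$ is pure. It is not invertible, because $x$ factors through $Q$ and not through $P$. So $e$ is a small layer.

(b) *For every small $J'\supseteq J$, the induced morphism from $Z=N_{J'}+_PQ$ to $M$ is pure.* Let it factor through $f\colon Z\to S$ with $S$ small. Then $o$ factors through $S$, so $S$ is nontrivial. The object $Z$ is the colimit of the $\omega$-chain of small objects
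$$Z_k=N_{J'}+_{N_{J_k}}X_k ,$$
with colimit morphisms $z_k\colon Z_k\to Z$.

Fix $k$, and let $a\colon X_k\to Z$ and $c\colon N_{J'}\to Z$ be the canonical morphisms. The canonical morphism $X_{k+1}\to Z$ witnesses
$$a\sim^{X_k}_{J_{k+1}}c|_{N_{J_{k+1}}} .$$
By the choice of $J_{k+1}$ we get $a\sim^{X_k}_{J'}c$. Apply $(\ast)$ to the cospan $(fa,fc)$. It gives $g_k\colon S\to Z$ with $g_kfa=a$ and $g_kfc=c$, that is, $g_kfz_k=z_k$. By Theorem IV.1 with $h=\mathrm{id}_Z$, the morphism $f$ has a retraction.

(c) *Moving the layer to $O$.* Let $r$ be a retraction of the inclusion $m\colon O\to P$, and let $O\to Q'$ be the pushout of $e$ along $r$. Theorem V.3, applied to $\mathrm{id}_P$ and $mr$, gives
$$Q\cong P+_OQ'\qquad\text{under }P .$$
The morphism $O\to Q'$ is a split monomorphism of small objects. It is not invertible, since $e$ is a pushout of it. We equip this layer with the morphism $Q'\to P+_OQ'\cong Q\to M$.

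For small $J'\supseteq J$ we have $N_{J'}+_OQ'\cong N_{J'}+_PQ$ over $M$, and this is pure by (b). Every small subsum of the enlarged family is a split subobject of one of these. By Lemma IV.3(3), the enlarged family is independent. ∎

**Theorem VI.4.** *Every nontrivial object is a sum of small layers over a small object.*

*Proof.* We construct independent families $(Q_i)_{i<\alpha}$ by recursion on $\alpha$, starting with the empty family. As long as $N_\alpha\to M$ is not invertible, Lemma VI.3 supplies the next layer.

Let $\alpha$ be a limit ordinal and let $J\subseteq\alpha$ be small. If $J$ is bounded in $\alpha$, then $N_J$ is pure by the induction hypothesis. Otherwise $N_J$ is the colimit of the chain of pure subobjects $N_{J\cap\beta}$, for $\beta\in J$, and it is pure by Corollary IV.4. So independence persists at limits.

By Lemmas VI.3 and II.5(1), the $N_\alpha$ form a strictly increasing chain of subobjects of $M$. As $\mathcal K$ is well-powered, the recursion stops, and at that stage $N_\alpha\cong M$. ∎

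There is no bound on the size of $M$ in this theorem. This is what allows categoricity to pass upwards from $\lambda$.

## VII. A Characterization of Categoricity

We now drop the standing assumption of Section III.

**Theorem VII.1.** *Let $\mathcal K$, $\mu$ and $\chi$ be as in Notation II.1. The following are equivalent.*

(a) *$\mathcal K$ is categorical in some cardinal greater than $\chi$.*

(b) *$\mathcal K$ is categorical in every cardinal greater than $\chi$.*

(c) *There is a $\mu$-presentable object $G$ such that, for every $\kappa>\chi$, the objects of size $\kappa$ are exactly those isomorphic to $\kappa\cdot G$.*

*Proof.* The implications (c) ⇒ (b) ⇒ (a) are immediate. Assume (a), and take $G$ from Proposition III.1. We know that $\kappa\cdot G$ has size $\kappa$.

Let $M$ have size $\kappa>\chi$. It is nontrivial, so by Theorem VI.4 it is a sum $\bigoplus_{i\in I}Q_i$ of small layers over some $O$. Since $M$ is not small, $|I|\ge\mu$. Lemma II.5 then gives $|I|=\kappa$.

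Partition $I$ according to the isomorphism type of $Q_i$ in $O/\mathcal K$. There are at most $\chi$ classes. Let $I_0$ be the union of the small classes, so that $|I_0|\le\chi$ and $|I\setminus I_0|=\kappa$. By Proposition III.3, a class of cardinality $\nu\ge\mu$ has sum $O+\nu\cdot G$. Hence
$$\bigoplus_{i\in I\setminus I_0}Q_i\;\cong\;O+\kappa\cdot G\;\cong\;(O+\mu\cdot G)^{(\kappa)}\qquad\text{under }O .$$
Assign a separate one of these $\kappa$ summands to each $i\in I_0$. That summand absorbs $Q_i$, because under $O$ we have
$$Q_i\oplus(O+\mu\cdot G)\;\cong\;Q_i\oplus Q_i^{(\mu)}\;\cong\;Q_i^{(\mu)}\;\cong\;O+\mu\cdot G .$$
Therefore $M\cong O+\kappa\cdot G$. Finally, Proposition III.3 gives $O+\mu\cdot G\cong Q_i^{(\mu)}\cong\mu\cdot G$ in $\mathcal K$, for any $i\in I$. So $M\cong\kappa\cdot G$. ∎

**Corollary VII.2.** *Eventual categoricity holds for every locally presentable category: it is categorical in all sufficiently large cardinals, or in no sufficiently large cardinal.*

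As in [1], call a monad on $\mathsf{Set}$ *consistent* if its unit is injective.

**Corollary VII.3.** *Let $\mathbb S$ be a consistent monad on $\mathsf{Set}$ that preserves $\mu$-directed colimits, and choose $\chi$ for its category of algebras. Suppose that all algebras of one size greater than $\chi$ are free. Then all algebras of size greater than $\chi$ are free, and every algebra with at least two elements is a retract of a free algebra.*

*Proof.* The category of algebras is locally $\mu$-presentable [2]. By consistency, the inclusion $S1\to S2$ of free algebras is a layer. So the free algebra on $\kappa\ge\mu$ generators has size $\kappa$, by Lemma II.5. The first claim now follows from Theorem VII.1. The second follows from Proposition III.1(2), applied with $\lambda$ large enough. ∎

**Example VII.4.** In condition (a), "greater than $\chi$" cannot be replaced by "at least $\chi$". Let $\chi=(2^\mu)^+$, and let $\mathcal K$ be the ordinal $\chi+1$. This is an algebraic lattice with $\chi$ morphisms, so it satisfies Notation II.1. The size of a limit ordinal is its cofinality, and all other ordinals are finitely presentable. Thus there is exactly one object of size $\chi$, and none of larger size.

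## VIII. Conclusions

For a locally presentable category, categoricity in a single size above $\chi$ has three consequences.

1. Extension problems between small objects are decided along chains (Theorem IV.1).
2. Every nontrivial object is a sum of small layers over a small base (Theorem VI.4).
3. Every object of size $\kappa>\chi$ is the copower $\kappa\cdot G$ of one small object, so the category is categorical in all these sizes (Theorem VII.1).

The argument uses coproducts and pushouts throughout, and we make no claim about accessible categories that lack them.

For a countable finitary theory our bound is $2^{\aleph_0}$, whereas Morley's is $\aleph_0$. We do not know whether, when only nontrivial objects are counted, categoricity in one size $\ge\mu$ always implies categoricity in all sizes $\ge\mu$.

## References

[1] J. Adámek, N. Bowler, P. B. Levy and S. Milius, "Coproducts of monads on Set," *Proc. LICS*, 2012; arXiv:1409.3804.

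[2] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*. Cambridge University Press, 1994.

[3] H. Bass, "Big projective modules are free," *Illinois J. Math.* 7, 1963.

[4] T. Beke and J. Rosický, "Abstract elementary classes and accessible categories," *Ann. Pure Appl. Logic* 163, 2012.

[5] I. Ben Yaacov, "Uncountable dense categoricity in cats," *J. Symbolic Logic* 70, 2005.

[6] P. C. Eklof and A. H. Mekler, *Almost Free Modules*, revised ed. North-Holland, 2002.

[7] C. Espíndola, "A complete classification of categoricity spectra of accessible categories with directed colimits," preprint, 2023.

[8] S. Givant, "Universal Horn classes categorical or free in power," *Ann. Math. Logic* 15, 1978.

[9] I. Kaplansky, "Projective modules," *Ann. of Math.* 68, 1958.

[10] K. Kunen, *Set Theory: An Introduction to Independence Proofs*. North-Holland, 1980.

[11] M. Lieberman, J. Rosický and S. Vasey, "Internal sizes in $\mu$-abstract elementary classes," *J. Pure Appl. Algebra* 223, 2019.

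[12] M. Morley, "Categoricity in power," *Trans. Amer. Math. Soc.* 114, 1965.

[13] OpenAI, "Eventual categoricity for abstract elementary classes," preprint, github.com/openai/math, 2026.

[14] OpenAI, "A CH obstruction to a prescribed categoricity threshold," preprint, github.com/openai/math, 2026.

[15] E. A. Palyutin, "Categorical Horn classes I," *Algebra and Logic* 19, 1980.

[16] S. Shelah, *Classification Theory*, 2nd ed. North-Holland, 1990.

[17] S. Shelah and A. Usvyatsov, "Model theoretic stability and categoricity for complete metric spaces," *Israel J. Math.* 182, 2011.

[18] S. Shelah and S. Vasey, "Categoricity and multidimensional diagrams," *J. Eur. Math. Soc.* 26, 2024.

[19] S. Vasey, "Accessible categories, set theory, and model theory: an invitation," arXiv:1904.11307, 2019.

## Appendix

*Proof of Lemma II.5.* Choose a retraction $r_i$ of each layer $e_i\colon P\to Q_i$.

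(1) The identity on $N_J$ and the $r_i$ for $i\notin J$ define a retraction $N_I\to N_J$. In particular, each $Q_i\to N_I$ is monic.

Suppose that $i\notin J$. Let $u$ be the endomorphism of $N_I$ that acts as $e_ir_i$ on $Q_i$ and as the identity on the other summands. It agrees with the identity on $N_J$. If $N_J\to N_I$ were invertible, then $u=\mathrm{id}$. This would give $e_ir_i=\mathrm{id}$, whereas $e_i$ is not invertible.

(2) The object $N_I$ is the colimit of a diagram of cardinality $\kappa$ of $\kappa^+$-presentable objects, so it is $\kappa^+$-presentable. Suppose it is $\nu$-presentable for some regular $\nu\le\kappa$. It is the $\nu$-directed colimit of the $N_J$ with $|J|<\nu$, so its identity factors through one of them. That $N_J\to N_I$ is both monic and a split epimorphism, hence invertible. This contradicts (1). ∎

*Proof of Proposition III.2.* Write $n_{\beta\alpha}\colon N_\beta\to N_\alpha$ and $n_\alpha\colon N_\alpha\to N$ for the canonical morphisms. Similarly write $j_{\beta\alpha}\colon\beta\cdot G\to\alpha\cdot G$ and $j_\alpha\colon\alpha\cdot G\to\kappa\cdot G$.

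The object $N$ is $\kappa^+$-presentable, so by Proposition III.1 it is a retract of $\lambda\cdot G$. The section factors through a subcoproduct with $\kappa$ summands. We obtain
$$N\xrightarrow{s}\kappa\cdot G\xrightarrow{r}N\qquad\text{with }rs=\mathrm{id}.$$

For each $\beta<\kappa$, lift the $\beta$-th component of $r$ to a morphism $G\to N_{\sigma(\beta)}$. Let $C$ be the closed unbounded set of limit ordinals below $\kappa$ that are closed under $\sigma$. For $\alpha\in C$ the chosen liftings define $r_\alpha\colon\alpha\cdot G\to N_\alpha$. For $\gamma\le\alpha$ in $C$ these satisfy
$$n_\alpha r_\alpha=rj_\alpha,\qquad r_\alpha j_{\gamma\alpha}=n_{\gamma\alpha}r_\gamma .$$

Since $N_\beta$ is $\kappa$-presentable, there are $\gamma\in C$ above $\beta$ and $s_\beta\colon N_\beta\to\gamma\cdot G$ with $sn_\beta=j_\gamma s_\beta$. Then
$$n_\gamma r_\gamma s_\beta=rsn_\beta=n_\gamma n_{\beta\gamma}.$$
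Using presentability again, we enlarge $\gamma$ within $C$ so that $r_\gamma s_\beta=n_{\beta\gamma}$. Call this ordinal $\tau(\beta)$.

The ordinals $\alpha\in C$ that are closed under $\tau$ form a closed unbounded set. Fix one, and let $\pi$ be a retraction of $j_\alpha$. For $\beta<\alpha$ and $\gamma=\tau(\beta)$,
$$r_\alpha\pi s\,n_\alpha n_{\beta\alpha}=r_\alpha\pi j_\gamma s_\beta=r_\alpha j_{\gamma\alpha}s_\beta=n_{\gamma\alpha}r_\gamma s_\beta=n_{\beta\alpha}.$$
By smoothness the $n_{\beta\alpha}$ form a colimit cocone. Hence $r_\alpha\pi s$ is a retraction of $n_\alpha$. ∎
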